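\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage[top=1.5in, left=1.25in, right=1.25in, bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cross-diffusion with excluded volume: a short existence proof]{Global existence for a cross-diffusion system with excluded-volume effects via a cut-off of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global existence theorem of Bruna, Burger, Ranetbauer and Wolfram for the cross-diffusion system describing two species of hard spheres of equal size and diffusivity. We add a small viscosity and switch off the drift at the maximal density. The regularized system can then be solved through scalar linear equations, and it obeys a weak maximum principle. One duality estimate controls the degenerate limit. The proof needs no time discretisation, entropy variables, modified entropy or generalized Aubin--Lions lemma. It also allows unbounded potentials and initial data on the boundary of the admissible set, and it gives a stronger dissipation term.
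\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When diffusing particles have a finite size, each species obstructs the motion of the others, and the equations for the densities are coupled in their highest order terms. Exclusion processes on a lattice lead to one class of such cross-diffusion systems (cf.\ e.g.\ \cite{BDPS,ZJ}). For Brownian hard spheres, Bruna and Chapman \cite{BC} obtained another by matched asymptotics. In both classes the diffusion matrix degenerates at a maximal total density. An existence proof has to keep the densities below this threshold, and it has to produce compactness although gradient bounds are lost there.

For spheres of equal size and diffusivity, global weak solutions with large data were constructed by Bruna, Burger, Ranetbauer and Wolfram \cite[Theorem 5.1]{BBRW}. Their proof follows the boundedness-by-entropy method of \cite{BDPS,Jue}. A logarithmic barrier is added to the entropy, and the resulting change to entropy variables is inverted by Hadamard's theorem. A regularized implicit Euler scheme is solved in these variables, and the limit is taken with a generalized Aubin--Lions lemma from \cite{ZJ}. Later results for systems of this kind include a well-posedness theory for small cross-diffusion \cite{ABC}, and existence theorems for the lattice models \cite{BBP,HB}. We know of no other proof of the theorem of \cite{BBRW}.

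The proof given here starts from the equation for the total density. It is uniformly parabolic, and only its drift can push the density over the threshold. We therefore multiply the drift by a factor that vanishes at the threshold and tends to one below it, and we add a viscosity. The constraints then follow by testing with positive and negative parts, so we can work with the densities themselves and in continuous time. In the limit the cut-off disappears wherever the density is below the threshold, which is exactly the set on which \cite{BBRW} identifies the flux. Strong convergence on that set comes from one pairing between $H^1(\Omega)$ and its dual.

The individual devices have precedents. Truncation combined with Schauder's theorem is classical; see \cite{CRR} for cross-diffusion systems. An approximate Heaviside function in front of a drift goes back at least to the dam problem \cite{BKS}. For the lattice models, the equation for the total density is used in \cite{ZJ} to prove uniqueness, and approximation by nondegenerate systems is used in \cite{HB}. The duality step is an elementary case of the principle that regularity in space of one factor and in time of the other lets a product pass to the weak limit; see \cite[Lemma 5.1]{PLL} and \cite{Mou}. It replaces the weighted compactness lemmas of \cite{BDPS,Jue,ZJ}. None of these results is invoked below.

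Section \ref{sec:model} describes the model and lists the textbook facts that we use. Section \ref{sec:existence} contains the theorem and its proof, and Section \ref{sec:conclusion} concludes.

\section{The mathematical model}\label{sec:model}

\subsection{The system and its entropy}

Let $r$ and $b$ be the densities of the red and the blue particles, and put
\[
\rho=r+b,\qquad s=1-\bar\gamma\rho .
\]
The letter $c$ always stands for either of the species $r$, $b$. On $\Omega_T=\Omega\times(0,T)$ we consider the system $\partial_t c=\nabla\cdot F_c$ with no-flux boundary conditions, where
\begin{equation}\label{flux}
\begin{aligned}
F_r&=s\nabla r+(\bar\alpha+\bar\gamma)\,r\nabla\rho+r\nabla V_r+\bar\gamma\,rb\,\nabla(V_b-V_r),\\
F_b&=s\nabla b+(\bar\alpha+\bar\gamma)\,b\nabla\rho+b\nabla V_b+\bar\gamma\,rb\,\nabla(V_r-V_b).
\end{aligned}
\end{equation}
This is the system of \cite[Section 2.1]{BBRW}.\footnote{Numbers refer to the arXiv version of \cite{BBRW}. In the display of Theorem 5.1 there, the sign of the last term of the blue flux is misprinted. The model and the proof in \cite{BBRW} both have the sign in \eqref{flux}.} The constants $\bar\alpha$ and $\bar\gamma$ are proportional to the volume of a particle; we only need $\bar\alpha\ge0$ and $\bar\gamma>0$. The admissible states and the entropy are
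\begin{gather*}
\mathcal S=\{(r,b)\in\mathbb R^2:\ r\ge0,\ b\ge0,\ r+b\le1/\bar\gamma\},\\
E(r,b)=\int_\Omega r\log r+b\log b+rV_r+bV_b+\frac{\bar\alpha}{2}\rho^2\,dx .
\end{gather*}
We write $E(t)$ for $E(r(t),b(t))$ and make the following assumptions.
\begin{enumerate}[leftmargin=12mm,label=(A\arabic*)]
\item\label{A1} $\Omega\subset\mathbb R^d$ is a bounded domain for which $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact, for instance a Lipschitz domain.
\item\label{A2} $V_r,V_b\in H^1(\Omega)$.
\end{enumerate}
The compact embedding is also used in \cite{BBRW}, where the potentials are in addition bounded. On the closed convex set $L^2(\Omega;\mathcal S)$ the entropy is bounded, convex and continuous, hence weakly lower semicontinuous.

\subsection{Weak formulation and standard tools}

For $J\in L^2(\Omega_T)^d$, the equation $\partial_tw=\nabla\cdot J$ always includes the no-flux condition. It means that $\partial_tw\in L^2(0,T;H^1(\Omega)')$ and
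\begin{equation}\label{weak}
\int_0^T\langle\partial_tw,\varphi\rangle\,dt+\int_{\Omega_T}J\cdot\nabla\varphi\,dx\,dt=0
\qquad\text{for all }\varphi\in L^2(0,T;H^1(\Omega)).
\end{equation}
Weighted gradients are defined by the product rule, as in \cite{BBRW}. If $f$ is bounded and $s,\,sf\in L^2(0,T;H^1(\Omega))$, we set for $k>0$
\begin{equation}\label{gradient}
s^k\nabla f:=s^{k-1}\big(\nabla(sf)-f\nabla s\big)\quad\text{on }P:=\{s>0\},
\end{equation}
and $s^k\nabla f:=0$ on the saturated set $\{s=0\}$.

Let $X=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$. We use the following standard facts.
\begin{enumerate}[leftmargin=12mm,label=(T\arabic*)]
\item\label{AL} $X$ embeds continuously into $C([0,T];L^2(\Omega))$, and compactly into $L^2(\Omega_T)$ by the classical Aubin--Lions lemma \cite{Sim}.
\item\label{linear} Let $a$ be measurable with $0<\lambda\le a\le\Lambda$ on $\Omega_T$, let $G\in L^2(\Omega_T)^d$ and $w_0\in L^2(\Omega)$. Then $\partial_tw=\nabla\cdot(a\nabla w+G)$, $w(0)=w_0$, has a unique solution $w\in X$ \cite[Theorem 10.9]{Bre}. Testing with $w$ gives $\|w\|_X\le K(\lambda,\Lambda,T)(\|w_0\|_{L^2}+\|G\|_{L^2})$.
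\item\label{chain} If $w\in X$ and $\Psi\in C^1(\mathbb R)$ has a Lipschitz derivative, then
\[
\Big[\int_\Omega\Psi(w)\,dx\Big]_{t_0}^t=\int_{t_0}^t\langle\partial_tw,\Psi'(w)\rangle\,d\tau\qquad\text{for }0\le t_0\le t\le T.
\]
This follows from the density of $C^1([0,T];H^1(\Omega))$ in $X$.
\item\label{schauder} A continuous map of a Banach space into itself with relatively compact range has a fixed point (Schauder's theorem, \cite[Corollary 11.2]{GT}).
\item\label{product} If $a_n\to a$ a.e., $\sup_n\|a_n\|_{L^\infty}<\infty$ and $G_n\rightharpoonup G$ in $L^2$, then $a_nG_n\rightharpoonup aG$ in $L^2$.
\end{enumerate}

\section{Global existence}\label{sec:existence}

\begin{theorem}[Global existence]\label{main}
Assume \ref{A1} and \ref{A2}. Let $T>0$ and let $(r_0,b_0):\Omega\to\mathcal S$ be measurable. Then there are $(r,b):\Omega_T\to\mathcal S$, weakly continuous from $[0,T]$ to $L^2(\Omega)^2$, and $J_r,J_b\in L^2(\Omega_T)^d$ such that, for $c=r,b$,
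\begin{equation}\label{solution}
\partial_tc=\nabla\cdot J_c,\qquad c(0)=c_0,\qquad (1-\bar\gamma\rho)J_c=(1-\bar\gamma\rho)F_c\quad\text{a.e.\ in }\Omega_T,
\end{equation}
and
\[
\partial_tc\in L^2(0,T;H^1(\Omega)'),\qquad \rho,\ sc,\ s\sqrt c\in L^2(0,T;H^1(\Omega)),\qquad \sqrt s\,\nabla\sqrt c\in L^2(\Omega_T)^d .
\]
Furthermore, let
\[
\mathcal D=\int_\Omega2\big|\sqrt s\,\nabla\sqrt r\big|^2+2\big|\sqrt s\,\nabla\sqrt b\big|^2+\frac{\bar\gamma}{2}|\nabla\rho|^2\,dx .
\]
There is a constant $C\ge0$, depending only on $\bar\alpha$, $\bar\gamma$ and the $L^2$ norms of $\nabla V_r$ and $\nabla V_b$, such that the entropy dissipation inequality
\begin{equation}\label{edi}
E(t)+\int_{t_0}^t\mathcal D\,d\tau\le E(t_0)+C(t-t_0)\qquad\text{for all }t\in[t_0,T]
\end{equation}
holds for $t_0=0$, and also for almost every $t_0$ at which $s(t_0)>0$ a.e.\ in $\Omega$.
\end{theorem}

This contains \cite[Theorem 5.1]{BBRW}. That theorem takes data in the interior of $\mathcal S$, and it has $s^2\nabla\sqrt c$ in place of $\sqrt s\,\nabla\sqrt c$, both in the regularity statement and in its dissipation $\mathcal D_1$. Since $0\le s\le1$, we have $\mathcal D_1\le\mathcal D$. The entropy inequality is written there as $\frac{dE}{dt}+\mathcal D_1\le C$, and is established in the form integrated from the initial time \cite[Section 5.3]{BBRW}. This is the case $t_0=0$ of \eqref{edi}. The other starting times are an addition, and they give the inequality in the sense of distributions whenever the saturated set is null. Neither proof treats starting times $t_0>0$ at which a set of positive measure is saturated.

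For the proof we may assume $\bar\gamma=1$. Indeed, replacing $(r,b,\bar\alpha,\bar\gamma)$ by $(\bar\gamma r,\bar\gamma b,\bar\alpha/\bar\gamma,1)$ leaves $s$ unchanged and multiplies $F_c$, $\mathcal D$ and $E$ by $\bar\gamma$, the last up to a multiple of the conserved total mass. From now on $r+b+s=1$. With
\[
\beta=1+\bar\alpha,\qquad W=r\nabla V_r+b\nabla V_b,\qquad U_c=s\nabla V_c+W,
\]
the fluxes \eqref{flux} become
\[
F_c=s\nabla c+\beta c\nabla\rho+cU_c,\qquad\text{and}\qquad rU_r+bU_b=W .
\]
For states in $\mathcal S$, both $|W|$ and $|U_c|$ are at most $g:=|\nabla V_r|+|\nabla V_b|\in L^2(\Omega)$.

\subsection{Regularization of the system}

For $0<\delta\le1$ we consider
\begin{equation}\label{reg}
\partial_tc=\nabla\cdot J_c^\delta,\qquad J_c^\delta=(s+\delta)\nabla c+\beta c\nabla\rho+\theta\,cU_c,\qquad \theta=\frac{s}{s+\delta}.
\end{equation}
The sum of the two equations is
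\begin{equation}\label{regrho}
\partial_t\rho=\nabla\cdot\big((1+\delta+\bar\alpha\rho)\nabla\rho+\theta W\big).
\end{equation}

\begin{lemma}\label{lem:reg}
System \eqref{reg} has a solution $(r,b)\in X^2$ with initial value $(r_0,b_0)$ and with values in $\mathcal S$.
\end{lemma}

\begin{proof}
Given $(\tilde r,\tilde b)\in L^2(\Omega_T)^2$, define the truncation
\[
(\hat r,\hat b)=\frac{(\tilde r^+,\tilde b^+)}{\max\{1,\tilde r^++\tilde b^+\}}\in\mathcal S,
\]
and let $\hat\rho,\hat s,\hat\theta,\hat W,\hat U_c$ be computed from $(\hat r,\hat b)$. Consider the linear equations
\begin{align}
\partial_t\rho&=\nabla\cdot\big((1+\delta+\bar\alpha\hat\rho)\nabla\rho+\hat\theta\hat W\big),&\rho(0)&=r_0+b_0,\label{linrho}\\
\partial_tc&=\nabla\cdot\big((\hat s+\delta)\nabla c+\beta\hat c\nabla\rho+\hat\theta\,\hat c\,\hat U_c\big),&c(0)&=c_0.\label{linc}
\end{align}
By \ref{linear} we can solve first \eqref{linrho} for $\rho$, and then \eqref{linc} for $c=r$. Since $1+\bar\alpha\hat\rho=\hat s+\beta\hat\rho$, subtraction shows that $b:=\rho-r$ solves \eqref{linc} for $c=b$. The norms of $\rho$, $r$ and $b$ in $X$ are bounded independently of $(\tilde r,\tilde b)$. By \ref{AL}, the map $\Phi(\tilde r,\tilde b)=(r,b)$ therefore has relatively compact range in $L^2(\Omega_T)^2$.

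To see that $\Phi$ is continuous, let $(\tilde r_n,\tilde b_n)\to(\tilde r,\tilde b)$ in $L^2(\Omega_T)^2$. Every subsequence has a further subsequence which converges a.e., and whose images converge weakly in $X^2$ and strongly in $L^2(\Omega_T)^2$. By \ref{product} the limit of the images solves \eqref{linrho}--\eqref{linc}, so it equals $\Phi(\tilde r,\tilde b)$ by uniqueness. Hence \ref{schauder} gives a fixed point $(r,b)$.

At the fixed point, $\hat\theta=0$ on $\{\rho>1\}$ and $\hat c=0$ on $\{c<0\}$. We test \eqref{linrho} with $(\rho-1)^+$ and \eqref{linc} with $\min\{c,0\}$. Only the first term of each flux contributes, so \ref{chain} gives
\[
\frac{d}{dt}\int_\Omega\big((\rho-1)^+\big)^2\,dx\le0,\qquad \frac{d}{dt}\int_\Omega\min\{c,0\}^2\,dx\le0 .
\]
Both integrals vanish at $t=0$. Thus $(r,b)$ takes values in $\mathcal S$, so $(\hat r,\hat b)=(r,b)$ and \eqref{linc} is \eqref{reg}.
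\end{proof}

\subsection{Entropy dissipation}

\begin{lemma}\label{lem:entropy}
The solution of Lemma \ref{lem:reg} has $\sqrt r,\sqrt b\in L^2(0,T;H^1(\Omega))$. With
\[
Q=4(s+\delta)\big(|\nabla\sqrt r|^2+|\nabla\sqrt b|^2\big)+|\nabla\rho|^2,\qquad C=\big(1+2(1+\beta)^2\big)\|g\|_{L^2(\Omega)}^2,
\]
it satisfies
\begin{gather}
(s+\delta)|\nabla c|\le\sqrt Q,\qquad |J_c^\delta|\le(1+\beta)\sqrt Q+g,\label{pointwise}\\
E(t)+\frac12\int_{t_0}^t\!\int_\Omega Q\,dx\,d\tau\le E(t_0)+C(t-t_0)\qquad\text{for }0\le t_0\le t\le T.\label{regedi}
\end{gather}
\end{lemma}

\begin{proof}
We write $\iint$ for the integral over $\Omega\times(t_0,t)$ and $[\,\cdot\,]$ for the increment from $t_0$ to $t$. For $\eta>0$, apply \ref{chain} to $\Psi(c)=(c+\eta)\log(c+\eta)$, extended affinely to $c<0$:
\[
\Big[\int_\Omega(c+\eta)\log(c+\eta)\,dx\Big]+\iint4(s+\delta)|\nabla\sqrt{c+\eta}|^2=-\iint\frac{c}{c+\eta}\,\nabla c\cdot(\beta\nabla\rho+\theta U_c).
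\]
Since $\nabla c=0$ a.e.\ on $\{c=0\}$, we have $\frac{c}{c+\eta}\nabla c\to\nabla c$ in $L^2$ as $\eta\to0$. The identity on $(0,T)$ therefore bounds $\sqrt{c+\eta}$ in $L^2(0,T;H^1(\Omega))$, and so $\sqrt{c+\eta}\rightharpoonup\sqrt c$ in this space. In particular $\nabla c=2\sqrt c\,\nabla\sqrt c$, and \eqref{pointwise} follows from $(s+\delta)c\le(2-c)c\le1$.

Let $\eta\to0$ and sum over both species. By weak lower semicontinuity and $\beta\ge1$,
\[
\Big[\int_\Omega r\log r+b\log b\,dx\Big]+\iint Q\le-\iint\theta\Big(W\cdot\nabla\rho+\sum_cs\nabla c\cdot\nabla V_c\Big).
\]
For the remaining terms of $E$, we test \eqref{regrho} with $\bar\alpha\rho$ and \eqref{reg} with $V_c$:
\[
\Big[\int_\Omega\frac{\bar\alpha}{2}\rho^2\,dx\Big]\le-\bar\alpha\iint\theta\,W\cdot\nabla\rho,\qquad \Big[\int_\Omega cV_c\,dx\Big]=-\iint J_c^\delta\cdot\nabla V_c .
\]
Adding these relations and using \eqref{pointwise} and $0\le\theta\le1$, we obtain
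\begin{align*}
[E]+\iint Q&\le-\iint\Big(\beta\theta\,W\cdot\nabla\rho+\sum_c(\theta s\nabla c+J_c^\delta)\cdot\nabla V_c\Big)\\
&\le\iint\Big(2(1+\beta)\,g\sqrt Q+g^2\Big)\le\frac12\iint Q+C(t-t_0).\qedhere
\end{align*}
\end{proof}

\subsection{The limit $\delta\to0$}

We now mark the solution of Lemma \ref{lem:reg}, and all quantities computed from it, with the index $\delta$. Subsequences are not relabeled.

As $E$ is bounded, \eqref{regedi} bounds $Q_\delta$ in $L^1(\Omega_T)$ uniformly in $\delta$. By \eqref{pointwise}, $J_c^\delta$ is then bounded in $L^2(\Omega_T)^d$, and hence $\partial_tc_\delta$ is bounded in $L^2(0,T;H^1(\Omega)')$. It also follows that $\rho_\delta$ is bounded in $X$ and that $s_\delta c_\delta$ is bounded in $L^2(0,T;H^1(\Omega))$.

In particular, the curves $c_\delta:[0,T]\to H^1(\Omega)'$ are equicontinuous. They stay in a bounded subset of $L^2(\Omega)$, which is relatively compact in $H^1(\Omega)'$ by \ref{A1} and duality. The Arzel\`a--Ascoli theorem and \ref{AL} give a sequence $\delta\to0$ along which
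\begin{equation}\label{conv}
\begin{aligned}
c_\delta&\to c&&\text{in }C([0,T];H^1(\Omega)')\text{ and weakly in }L^2(\Omega_T),\\
\rho_\delta&\to\rho&&\text{weakly in }X,\text{ strongly in }L^2(\Omega_T)\text{ and a.e.},\\
J_c^\delta&\rightharpoonup J_c&&\text{weakly in }L^2(\Omega_T)^d .
\end{aligned}
\end{equation}
Since $0\le c_\delta\le1$, the first line implies that $c_\delta(t)\rightharpoonup c(t)$ in $L^2(\Omega)$ for every $t$, and that $c$ is weakly continuous with $c(0)=c_0$. The pair $(r,b)$ takes values in $\mathcal S$ by convexity. Passing to the limit in \eqref{weak} gives $\partial_tc=\nabla\cdot J_c$. It remains to identify the limits on $P=\{s>0\}$.

\begin{lemma}\label{lem:limit}
Along a subsequence, $c_\delta\to c$ a.e.\ in $P$. Moreover, for $f=c$ and for $f=\sqrt c$ we have $sf\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{convgrad}
\sqrt{s_\delta+\delta}\,\nabla f_\delta\rightharpoonup\sqrt s\,\nabla f\qquad\text{weakly in }L^2(P)^d .
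\end{equation}
\end{lemma}

\begin{proof}
Write $s_\delta(c_\delta-c)^2=s_\delta c_\delta(c_\delta-c)-s_\delta c\,(c_\delta-c)$ and estimate the first term by duality:
\begin{equation}\label{duality}
\int_{\Omega_T}s_\delta(c_\delta-c)^2\le\|s_\delta c_\delta\|_{L^2(0,T;H^1(\Omega))}\,\|c_\delta-c\|_{L^2(0,T;H^1(\Omega)')}-\int_{\Omega_T}s_\delta c\,(c_\delta-c).
\end{equation}
Both terms on the right tend to zero by \eqref{conv}, the second because $s_\delta c\to sc$ strongly in $L^2(\Omega_T)$. Along a subsequence $s_\delta(c_\delta-c)^2\to0$ a.e., and so $c_\delta\to c$ a.e.\ in $P$.

The fields $G_\delta=\sqrt{s_\delta+\delta}\,\nabla f_\delta$ satisfy $|G_\delta|\le\sqrt{Q_\delta}$, so we may assume $G_\delta\rightharpoonup G$ in $L^2(\Omega_T)^d$. We have $s_\delta f_\delta\to sf$ a.e.\ in all of $\Omega_T$, because $s_\delta\to0$ a.e.\ outside $P$. The gradients
\[
\nabla(s_\delta f_\delta)=f_\delta\nabla s_\delta+\frac{s_\delta}{\sqrt{s_\delta+\delta}}\,G_\delta
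\]
are bounded in $L^2(\Omega_T)^d$, so $s_\delta f_\delta\rightharpoonup sf$ in $L^2(0,T;H^1(\Omega))$. On $P$ we pass to the limit in this identity by \ref{product} and find $\nabla(sf)=f\nabla s+\sqrt s\,G$. By \eqref{gradient}, this says that $G=\sqrt s\,\nabla f$ on $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The regularity statements are contained in \eqref{conv} and Lemma \ref{lem:limit}. Almost everywhere in $P$ we have $(r_\delta,b_\delta)\to(r,b)$ and $\theta_\delta\to1$. Hence \ref{product} and \eqref{convgrad} with $f=c$ give
\[
J_c^\delta=(s_\delta+\delta)\nabla c_\delta+\beta c_\delta\nabla\rho_\delta+\theta_\delta c_\delta U_c^\delta\ \rightharpoonup\ s\nabla c+\beta c\nabla\rho+cU_c=F_c\qquad\text{in }L^2(P)^d .
\]
Thus $J_c=F_c$ a.e.\ in $P$, which completes the proof of \eqref{solution}.

Finally we take the limit inferior in \eqref{regedi}. For $E(t)$ we use $c_\delta(t)\rightharpoonup c(t)$. For the dissipation we use $\nabla\rho_\delta\rightharpoonup\nabla\rho$ and, after restricting the other two terms of $Q_\delta$ to $P$, the convergence \eqref{convgrad} with $f=\sqrt c$. Weak lower semicontinuity yields
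\[
E(t)+\int_{t_0}^t\mathcal D\,d\tau\le\liminf_{\delta\to0}E\big(r_\delta(t_0),b_\delta(t_0)\big)+C(t-t_0)\qquad\text{for }0\le t_0\le t\le T.
\]
For $t_0=0$ the entropy on the right is $E(r_0,b_0)$. By Fubini's theorem, $c_\delta(t_0)\to c(t_0)$ a.e.\ in $\Omega$ for almost every $t_0$ at which $s(t_0)>0$ a.e. For such $t_0$ the entropy on the right tends to $E(t_0)$ by dominated convergence. This proves \eqref{edi}.
\end{proof}

\begin{remark}\label{rem:saturation}
The factor $1-\bar\gamma\rho$ in \eqref{solution}, which appears in the same way in \cite{BBRW}, cannot be removed by any construction. Take $\bar\gamma=1$, $\Omega=(0,1)^d$, $V_r=V_b=\lambda x_1$ and data of total mass $m>0$. Suppose that a solution with values in $\mathcal S$ has $J_c=F_c$ a.e.\ in $\Omega_T$. Testing the sum of the two equations with $x_1$ gives
\[
\frac{d}{dt}\int_\Omega x_1\rho\,dx=-\int_\Omega\partial_{x_1}\Big(\rho+\frac{\bar\alpha}{2}\rho^2\Big)dx-\lambda m\le1+\frac{\bar\alpha}{2}-\lambda m .
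\]
For large $\lambda$ this makes $\int_\Omega x_1\rho(T)\,dx$ negative, which is impossible.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Global existence for the hard-sphere system follows from one regularization, one fixed point argument and one entropy estimate. The cut-off $\theta$ does the work of the barrier in the entropy. With it, the constraints follow from the weak maximum principle, and the entropy variables, their inversion and the time discretisation are no longer needed. The estimate \eqref{duality} does the work of the generalized Aubin--Lions lemma. Taking weak limits only on the unsaturated set also improves the weight in the dissipation from $(1-\bar\gamma\rho)^4$ to $1-\bar\gamma\rho$.

Remark \ref{rem:saturation} shows that strong potentials force saturation on a set of positive measure. As in \cite{BBRW}, the theorem does not prescribe the flux on that set and makes no claim of uniqueness, so the two approximations may select different solutions once saturation has occurred.

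\end{document}
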